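\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}

\newcommand{\md}{\mathrm{md}}
\newcommand{\mdim}{\textsc{Metric Dimension}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Metric Dimension of Graphs Excluding a Book:\\ An Approximation Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices of a connected graph is \emph{resolving} if every vertex is determined by its distances to the members of the set. The \emph{metric dimension} is the least size of such a set. Belmonte, Fomin, Golovach and Ramanujan computed it in polynomial time on graphs of bounded tree-length and degree, and asked what can be done when only the treewidth is bounded. The exact problem has since turned out to be NP-hard already for treewidth two. We show that the existence of approximation schemes is governed by one obstruction, the \emph{book} formed by copies of $K_4$ that share an edge. On every class that excludes a book as a minor, plain local search is a polynomial-time approximation scheme (PTAS). For minor-closed classes whose excluded minors have minimum degree at least three, this is the complete answer: by a variant of a reduction of Chakraborty, Ordyniak and Siebertz, such a class has no PTAS if it contains all books, unless $\mathrm{P}=\mathrm{NP}$. We prove the corresponding dichotomy for classes of bounded treewidth defined by excluded topological minors, where there are three obstructions. In particular, there is a PTAS for graphs of bounded treewidth and degree, whatever their tree-length. The main tool is a replacement lemma: in the absence of books, two resolving sets can be spliced along a small separator at a constant additive cost.
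\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with distance function $d$. A vertex $z$ \emph{resolves} two vertices $u$ and $v$ if $d(z,u)\neq d(z,v)$. A set $W\subseteq V(G)$ is \emph{resolving} if every two distinct vertices are resolved by a member of $W$, and we call its members \emph{landmarks}. The least size of a resolving set is the \emph{metric dimension} $\md(G)$, introduced by Slater~\cite{Slater} and by Harary and Melter~\cite{HM}. We study the optimization problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\mdim\\
\textbf{Input:} A connected graph $G$.\\
\textbf{Task:} Find a resolving set of $G$ of minimum size.
\end{minipage}}
\medskip

The problem is NP-hard and has an $O(\log n)$-approximation~\cite{KRR,HSV}. This ratio is asymptotically optimal even for maximum degree three, unless $\mathrm{P}=\mathrm{NP}$~\cite{HN}. Polynomial-time algorithms are known for trees~\cite{KRR} and outerplanar graphs~\cite{DPSL}. Belmonte, Fomin, Golovach and Ramanujan~\cite{BFGR} proved fixed-parameter tractability for the parameter tree-length plus maximum degree. The graphs they treat have bounded treewidth, and they closed by asking whether the bounds on degree and tree-length can be removed.

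For exact algorithms the answer is negative. Bonnet and Purohit~\cite{BP} proved W[1]-hardness for the parameter treewidth, and Li and Pilipczuk~\cite{LP} proved NP-hardness for treewidth $24$. Recently Benoit~\cite{Benoit} proved NP-hardness for treewidth two, and Chakraborty, Ordyniak and Siebertz~\cite{COS} proved it for planar graphs of treewidth three and tree-length two. The positive results need an additional metric restriction, such as chordality~\cite{BDP}, bounded diameter~\cite{FGK}, or a path decomposition with small connected bags~\cite{COS}.

It remains to understand how well the metric dimension of a tree-like graph can be approximated. The standard methods break down because a landmark can be needed for a pair of vertices that are far from it and from each other. D\'iaz et al.~\cite{DPSL} explain why neither Baker's technique nor bidimensionality applies. To our knowledge, no approximation scheme has been published for any class on which the problem is NP-hard.

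In this paper we locate the boundary. Let the \emph{book} $B_t$ be the graph formed by $t$ copies of $K_4$ that share one edge and are otherwise disjoint. By \emph{$r$-local search} we mean the following algorithm: start from the resolving set $V(G)$, and replace at most $r$ landmarks by fewer vertices as long as this is possible while keeping the set resolving.

\begin{theorem}\label{thm:minor}
Let $\cH$ be a set of graphs of minimum degree at least three, and let $\cC$ be the class of graphs with no minor in $\cH$.
\begin{itemize}
\item[i)] If some book is not in $\cC$, then \mdim{} has a PTAS on $\cC$. Namely, $O(1/\varepsilon)$-local search is a $(1+\varepsilon)$-approximation and runs in time $n^{O(1/\varepsilon)}$.
\item[ii)] If all books are in $\cC$, then \mdim{} has no polynomial-time $1.07$-approximation on $\cC$, unless $\mathrm{P}=\mathrm{NP}$.
\end{itemize}
\end{theorem}

Thus, on these classes, local search is an approximation scheme whenever any algorithm is. The hypothesis on $\cH$ holds for planar graphs, for graphs of treewidth at most $w$ with $w\geq 2$, and for graphs excluding a fixed $3$-connected minor. Every class covered by the theorem contains all graphs of treewidth two, so by~\cite{Benoit} a PTAS is the most one can hope for. Part i) does not use the hypothesis on $\cH$. Part ii) needs some hypothesis: the connected minors of books have bounded treewidth and diameter, and for them the problem is polynomial~\cite{FGK}.

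Part i) follows from a more general result, which also takes degrees into account. In Section~\ref{sec:defs} we define three graphs $B_t^2,B_t^3,B_t^4$. The first is $B_t$ without its shared edge, and the other two arise by splitting one or both ends of that edge. A graph is \emph{$t$-book-free} if it contains no subdivision of any of the three. Our main technical result is the following.

\begin{theorem}\label{thm:ptas}
For all positive integers $w,t$ there is a constant $c$ such that, for every $\varepsilon\in(0,1]$ and every connected $t$-book-free graph $G$ of treewidth at most $w$, $\lceil 2c/\varepsilon\rceil$-local search returns a resolving set of size at most $(1+\varepsilon)\md(G)$ in time $n^{O(c/\varepsilon)}$.
\end{theorem}

The algorithm does not use a tree decomposition. Each $B_t^j$ has a vertex of degree at least $t$ and contains $K_{2,t}$. So the tree-length can be replaced by the treewidth in the result of~\cite{BFGR}, at the price of a factor $1+\varepsilon$.

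\begin{corollary}
\mdim{} has a PTAS on graphs of bounded treewidth and bounded degree, and more generally on graphs of bounded treewidth with no subdivision of a fixed $K_{2,t}$.
\end{corollary}

We outline the proof of Theorem~\ref{thm:ptas}. Let $S$ be a small separator whose vertices are landmarks. Call a vertex \emph{hidden} if every landmark has a shortest path to it through $S$. Only hidden vertices can be confused with vertices across the separator, so they are the only source of non-locality. Few neighbors of $S$ are hidden, and we can afford to make them landmarks. The key step shows that a vertex which is still hidden forces two disjoint paths in its component, each joining two vertices of $S$. Many such configurations form a book. Without books, a constant number of further landmarks therefore leaves no vertex hidden, although both the number of landmarks and the degrees are unbounded. This allows us to splice two resolving sets along $S$. The analysis then follows the separator method for local search of Mustafa and Ray~\cite{MR} and Chan and Har-Peled~\cite{CH}; see also~\cite{HQ}.

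Our second result shows that none of the three obstructions can be omitted.

\begin{theorem}\label{thm:hard}
Let $\cH$ be a set of graphs of minimum degree at least three, and let $\cC$ be the class of graphs with no minor in $\cH$, or the class of graphs with no topological minor in $\cH$. Suppose that for some $j\in\{2,3,4\}$ the class $\cC$ contains $B_t^j$ for all $t$. Then a polynomial-time $\rho$-approximation for \mdim{} on $\cC$ yields a polynomial-time $(5\rho-4+\varepsilon)$-approximation for \textsc{Vertex Cover}, for every $\varepsilon>0$.
\end{theorem}

\begin{corollary}\label{cor:top}
Assume $\mathrm{P}\neq\mathrm{NP}$. Let $\cC$ be a class of bounded treewidth defined by excluding, as topological minors, graphs of minimum degree at least three. Then \mdim{} has a PTAS on $\cC$ if and only if, for some $t$, none of $B_t^2,B_t^3,B_t^4$ belongs to $\cC$.
\end{corollary}

The reduction behind Theorem~\ref{thm:hard} is, in its essentials, that of Chakraborty, Ordyniak and Siebertz~\cite{COS}. They map a graph $F$ with $N$ vertices and vertex cover number $\tau$ to a graph of metric dimension $2N+2+\tau$, and this identity already implies inapproximability for their graphs. On the negative side we add only the cases $j=3,4$ and the observation that the construction fits into every class containing the books. The main contribution of this paper is the converse: the structure they exploit is the only obstacle to an approximation scheme.

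\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent\textbf{Graphs.}
Graphs are finite and simple, and $n$ is the number of vertices of the input graph. A vertex set is \emph{connected} if it induces a connected subgraph. For $R\subseteq V(G)$, we write $N(R)$ for the set of vertices outside $R$ that have a neighbor in $R$. A graph $H$ is a \emph{topological minor} of $G$ if $G$ contains a subdivision of $H$.

\medskip
\noindent\textbf{Tree decompositions.}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $X_i\subseteq V(G)$ at each node $i$, such that every edge lies in some bag and the nodes whose bags contain any given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} of $G$ is the least possible width. We use two results of Robertson and Seymour.

\begin{lemma}[\cite{RS}]\label{lem:rs}
\begin{itemize}
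\item[i)] For every planar graph $H$, the graphs with no $H$ minor have bounded treewidth.
\item[ii)] Let $G$ have treewidth at most $w$, and let $\mathcal F$ be a family of nonempty connected vertex sets with no $m+1$ pairwise disjoint members. Then some set of at most $(w+1)m$ vertices meets every member of $\mathcal F$.
\end{itemize}
\end{lemma}

\noindent\textbf{Books.}
Take vertices $a,a^*,b,b^*$ with $\{a,a^*\}\cap\{b,b^*\}=\emptyset$, where $a=a^*$ and $b=b^*$ are allowed. They form the \emph{spine}. Add $t$ disjoint edges $p_iq_i$ on new vertices, join each $p_i$ to $a$ and $b^*$, and join each $q_i$ to $b$ and $a^*$. Up to isomorphism, the result depends only on $t$ and on the number $j\in\{2,3,4\}$ of spine vertices. We denote it by $B_t^j$. The book $B_t$ is $B_t^2$ together with the edge $ab$.

\begin{lemma}\label{lem:minor}
The graphs with no $B_t$ minor are $(t+2)$-book-free and have bounded treewidth.
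\end{lemma}

\begin{proof}
In $B_{t+2}^j$, contracting the connected sets $\{a,a^*,p_{t+1},q_{t+1}\}$ and $\{b,b^*,p_{t+2},q_{t+2}\}$ gives $B_t$. This proves the first claim. The graph $B_t$ is a subgraph of the join of an edge and a path, so it is planar, and Lemma~\ref{lem:rs}\,i) gives the second.
\end{proof}

\noindent\textbf{Hidden vertices.}
Let $G$ be connected and let $S\subseteq V(G)$ be nonempty.

\begin{define}
A vertex $z$ \emph{$S$-sees} a vertex $u$ if no shortest $z$--$u$ path contains a vertex of $S$. A vertex $u\notin S$ is \emph{$S$-hidden} from a set $Z$ if no vertex of $Z$ $S$-sees $u$. The \emph{$S$-vector} of $u$ is $(d(h,u))_{h\in S}$.
\end{define}

We drop the prefix $S$ when it is clear. Every vertex outside $S$ sees itself. If $z$ sees $u$, then it sees every vertex of every shortest $z$--$u$ path. Hence the vertices seen by a vertex $z\notin S$ form a connected set inside the component of $G-S$ that contains $z$. If $S\subseteq S'$ and $z$ $S'$-sees $u$, then $z$ $S$-sees $u$.

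\begin{lemma}\label{lem:see}
Let $u$ and $v$ have the same $S$-vector. A vertex that sees neither of them does not resolve them, and a vertex that sees exactly one of them does.
\end{lemma}

\begin{proof}
We have $d(z,u)\leq\min_{h\in S}\,(d(z,h)+d(h,u))$, with equality if and only if $z$ does not see $u$. The right-hand side is the same for $u$ and $v$.
\end{proof}

The next lemma extends a necessary condition of D\'iaz et al.~\cite{DPSL}, who consider a single vertex in place of $S$.

\begin{lemma}\label{lem:nbr}
If $W$ is resolving, then at most $|S|\,3^{|S|}$ vertices of $N(S)$ are $S$-hidden from $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:see}, distinct hidden vertices have distinct $S$-vectors. The $S$-vector of a neighbor of $h\in S$ differs from that of $h$ by at most one in each coordinate.
\end{proof}

\section{\mdim{} on book-free graphs of bounded treewidth}\label{sec:alg}

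In this section we prove Theorem~\ref{thm:ptas}. Throughout, $G$ is connected and $S$ is a nonempty set of vertices. We first determine what a hidden vertex forces in its component, then derive the replacement lemma, and finally analyze local search.

\subsection{Properties of hidden vertices}

\begin{define}
An \emph{$S$-link} is a connected subset of $V(G)\setminus S$ that is adjacent to at least two vertices of $S$. An \emph{$S$-page} is a connected subset of $V(G)\setminus S$ that contains two disjoint $S$-links.
\end{define}

\begin{lemma}\label{lem:pages}
If $G$ is $t$-book-free and $|S|\leq s$, then $G$ has fewer than $ts^4$ pairwise disjoint $S$-pages.
\end{lemma}

\begin{proof}
Consider an $S$-page with two disjoint links, the first adjacent to distinct $a,b^*\in S$ and the second adjacent to distinct $b,a^*\in S$. If $a=b$ or $a^*=b^*$, exchange the names of $b$ and $a^*$. After this, $\{a,a^*\}\cap\{b,b^*\}=\emptyset$.

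The first link contains the interior $P$ of an $a$--$b^*$ path, and the second contains the interior $Q$ of a $b$--$a^*$ path. The page is connected, so it contains a path from some $p\in P$ to some $q\in Q$ with no inner vertex in $P\cup Q$. Among $ts^4$ pairwise disjoint pages, some $t$ have the same tuple $(a,a^*,b,b^*)$. Their paths together form a subdivision of $B_t^2$, $B_t^3$ or $B_t^4$.
\end{proof}

Fix a vertex $u\notin S$. We say that a vertex $x$ \emph{uses} $h\in S$ if $h$ lies on some shortest $x$--$u$ path. This relation is transitive, and every $h\in S$ uses itself. Call $h\in S$ a \emph{gate} of $u$ if it uses no other vertex of $S$. For a gate $h$, let $C_h$ be the set of all vertices other than $h$ that lie on shortest $h$--$u$ paths.

\begin{lemma}\label{lem:gates}
Let $b$ and $c$ be gates of $u$.
\begin{itemize}
\item[i)] The set $C_b$ is connected, avoids $S$, and contains $u$ and a neighbor of $b$. Every vertex of $C_b$ sees $u$.
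\item[ii)] Every vertex that does not see $u$ uses a gate. In particular, $u$ has a gate.
\item[iii)] A vertex that uses $b$ sees no vertex of $C_b$.
\item[iv)] If $y\in C_c\setminus C_b$, then every shortest $y$--$c$ path, with $c$ removed, lies in $C_c\setminus C_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $b$ is a gate, $C_b$ avoids $S$. For $x\in C_b$, every shortest $x$--$u$ path extends to a shortest $b$--$u$ path, and so lies in $C_b$. This gives i).

For ii), suppose that $x$ does not see $u$. Among the vertices of $S$ that $x$ uses, take one closest to $u$. By transitivity it is a gate. No vertex of $S$ sees $u$, so a gate exists.

If $z$ uses $b$ and $x\in C_b$, then some shortest $z$--$u$ path visits $b$ and then $x$. Its initial part is a shortest $z$--$x$ path through $b$, which proves iii).

For iv), let $x\neq c$ lie on a shortest $y$--$c$ path. Some shortest $c$--$u$ path visits $x$ and then $y$. Hence $x\in C_c$, and $y$ lies on a shortest $x$--$u$ path. If $x$ were in $C_b$, then so would be $y$.
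\end{proof}

The following lemma is the heart of the paper. It holds in every connected graph.

\begin{lemma}[Page Lemma]\label{lem:page}
Suppose that no vertex of $N(S)$ is $S$-hidden from a set $Z$, and let $u$ be $S$-hidden from $Z$. Then
\begin{itemize}
\item[i)] $u$ belongs to an $S$-link all of whose vertices $S$-see $u$, and
\item[ii)] the component $D$ of $G-S$ that contains $u$ is an $S$-page.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a claim.

\smallskip
\noindent\textbf{Claim.} \emph{For every gate $a$ of $u$ there are a gate $b\neq a$, a vertex $g\in S$ that uses $b$ but not $a$, and a connected set $Q\subseteq D\setminus C_b$ that contains a neighbor of $g$ and a vertex $a'\in C_a$ adjacent to $a$.}
\smallskip

Let $a'\in C_a$ be a neighbor of $a$. By assumption, some $z\in Z$ sees $a'$. By Lemma~\ref{lem:gates}\,iii), $z$ does not use $a$. Since $z$ does not see $u$, it uses some gate $b$, and $b\neq a$. Let $Q$ be the set of vertices seen by $z$. It is connected and contains $a'$, so it lies in $D$. It avoids $C_b$ by Lemma~\ref{lem:gates}\,iii).

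Among the vertices of $S$ on shortest $z$--$b$ paths, let $g$ be one closest to $z$; possibly $g=b$. By this choice, $z$ sees the predecessor of $g$ on a shortest $z$--$g$ path, so $Q$ contains a neighbor of $g$. Moreover, $z$ uses $g$ and $g$ uses $b$. As $z$ does not use $a$, neither does $g$. This proves the claim.

\smallskip
Apply the claim to an arbitrary gate $a$, obtaining $b,g,Q$. Apply it again to $b$. This gives a gate $c\neq b$, a vertex $f\in S$ that uses $c$ but not $b$, and a connected set $Q'\subseteq D\setminus C_c$ that contains a neighbor of $f$ and meets $C_b$. We have
\[
g\neq a,\qquad f\neq b,\qquad g\neq f,\qquad g\neq c .
\]
The first two hold because $g$ does not use $a$ and $f$ does not use $b$. The last two hold because $g$ uses $b$, whereas $f$ and the gate $c$ do not.

Let $K=C_b\cup C_c$. By Lemma~\ref{lem:gates}\,i), $K$ is a link that contains $u$, and all its vertices see $u$. This proves i). For ii) we must find two disjoint links in $D$.

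If $Q$ avoids $C_c$, then $Q$ is disjoint from $K$. It is adjacent to $a$ and $g$, so it is a link, and we are done.

Otherwise, choose a path $P$ in $Q$ that starts at a neighbor of $g$ and meets $C_c$ exactly in its last vertex $y$. Likewise, choose a path $P'$ in $Q'$ that starts at a neighbor of $f$ and meets $C_b$ exactly in its last vertex $y'$. Recall that $P$ avoids $C_b$ and $P'$ avoids $C_c$.

\smallskip
\noindent\textbf{Case 1.} \emph{$P$ and $P'$ have a common vertex $x$.} Then $x\notin K$, so $x\neq y$ and $x\neq y'$. The initial segments of $P$ and $P'$ up to $x$ therefore avoid $K$. Their union is connected and adjacent to $g$ and $f$. It is thus a link disjoint from $K$.

\smallskip
\noindent\textbf{Case 2.} \emph{$P$ and $P'$ are disjoint.} Let $A$ be a shortest $y$--$c$ path with $c$ removed, and let $A'$ be a shortest $y'$--$b$ path with $b$ removed. By Lemma~\ref{lem:gates}\,iv), $A\subseteq C_c\setminus C_b$ and $A'\subseteq C_b\setminus C_c$. So $A$ avoids both $P'$ and $A'$, and $A'$ avoids $P$. Hence $P\cup A$ and $P'\cup A'$ are disjoint connected subsets of $D$. The first is adjacent to $g$ and $c$, and the second to $f$ and $b$, so both are links.
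\end{proof}

\subsection{Splicing resolving sets}

Lemmas~\ref{lem:pages} and~\ref{lem:page} bound the number of components of $G-S$ that contain hidden vertices, once the neighbors of $S$ have been dealt with. A single component may still contain many hidden vertices. To handle this, we apply the Page Lemma to two nested separators.

\begin{lemma}\label{lem:reveal}
For all $w,t,s$ there is a number $\gamma=\gamma(w,t,s)$ with the following property. Let $G$ be $t$-book-free and of treewidth at most $w$, let $W$ be a resolving set, and let $1\leq|S|\leq s$. Then there is a set $Y$ of at most $\gamma$ vertices such that no vertex is $S$-hidden from $W\cup Y$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:pages} and~\ref{lem:rs}\,ii), some set $X\subseteq V(G)\setminus S$ of at most $(w+1)ts^4$ vertices meets every $S$-page. Put $S'=S\cup X$ and $s'=s+(w+1)ts^4$. Let $Y_1$ be the set of vertices of $N(S')$ that are $S'$-hidden from $W$. By Lemma~\ref{lem:nbr}, $|Y_1|\leq s'3^{s'}$.

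Let $Z=W\cup X\cup Y_1$. No vertex of $N(S')$ is $S'$-hidden from $Z$. Furthermore, no vertex of $N(S)$ is $S$-hidden from $Z$. Indeed, such a vertex either lies in $X$ and $S$-sees itself, or it lies in $N(S')$ and is $S'$-seen, hence $S$-seen, by a vertex of $Z$. So the Page Lemma applies to $Z$ with either of the sets $S$ and $S'$.

Call a component of $G-S'$ \emph{special} if it is an $S'$-page. By Lemma~\ref{lem:pages}, there are fewer than $t(s')^4$ special components. A special component $D$ avoids $X$, so it is not an $S$-page. In other words, $D$ does not contain two disjoint $S$-links. By Lemma~\ref{lem:rs}\,ii), at most $w+1$ vertices meet all $S$-links contained in $D$. Let $Y_2$ be the union of these sets over all special components, and put $Y=X\cup Y_1\cup Y_2$. Then
\[
|Y|\leq \gamma:=(w+1)ts^4+s'3^{s'}+(w+1)t(s')^4 .
\]

Let $u$ be $S$-hidden from $Z$. It remains to show that a vertex of $Y_2$ $S$-sees $u$. By Lemma~\ref{lem:page}\,i), $u$ lies in an $S$-link $K$ all of whose vertices $S$-see $u$. Since $X\subseteq Z$, the link $K$ avoids $X$, and so it lies in one component $D$ of $G-S'$. The vertex $u$ is also $S'$-hidden from $Z$. By Lemma~\ref{lem:page}\,ii), applied to $S'$, the component $D$ is special. Therefore $Y_2$ meets $K$.
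\end{proof}

\begin{lemma}[Replacement Lemma]\label{lem:replace}
Let $G$ be $t$-book-free and of treewidth at most $w$. Let $R\subseteq V(G)$ satisfy $1\leq |N(R)|\leq s$, and let $L$ and $W$ be resolving sets. Then $(L\setminus R)\cup(W\cap R)$ can be made resolving by adding at most $s+\gamma(w,t,s)$ vertices.
\end{lemma}

\begin{proof}
Let $S=N(R)$, so that $R$ is a union of components of $G-S$. Take $Y$ from Lemma~\ref{lem:reveal}, applied to $W$ and $S$, and put
\[
L'=(L\setminus R)\cup(W\cap R)\cup S\cup Y .
\]
Let $u\neq v$. If their $S$-vectors differ, then a vertex of $S$ resolves them. So assume that the $S$-vectors agree, which implies $u,v\notin S$.

If $u,v\notin R$, take $z\in L$ that resolves them. By Lemma~\ref{lem:see}, $z$ sees one of them, so $z\notin R$ and $z\in L'$. If $u,v\in R$, take $z\in W$ that resolves them. Again $z$ sees one of them, so $z\in R$ and $z\in L'$.

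Finally, suppose that $u\in R$ and $v\notin R$. Some $z\in W\cup Y$ sees $u$. Then $z\in R$, so $z\in L'$ and $z$ does not see $v$. By Lemma~\ref{lem:see}, $z$ resolves $u$ and $v$.
\end{proof}

\subsection{The algorithm}

Call a resolving set $L$ \emph{$r$-optimal} if there is no resolving set $L'$ with $|L'|<|L|$ and $|L\setminus L'|\leq r$. Such a set $L'$ would also satisfy $|L'\setminus L|<r$, so we can find one, or certify that none exists, in time $n^{O(r)}$. Thus $r$-local search stops after at most $n$ improvements, runs in time $n^{O(r)}$, and returns an $r$-optimal set.

For the analysis we divide the graph into regions that contain few landmarks. The argument is the usual one for protrusion decompositions; see, for example,~\cite{FLMS}.

\begin{lemma}\label{lem:regions}
Let $G$ have treewidth at most $w$, and let $L\subseteq V(G)$ with $|L|>r\geq1$. Then $V(G)$ can be partitioned into a set $U$ and nonempty sets $R_1,\dots,R_m$ such that
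\[
|U|\leq \frac{2(w+1)|L|}{r},\qquad m\leq\frac{5|L|}{r},\qquad |L\cap R_i|\leq r,\qquad |N(R_i)|\leq 2(w+1).
\]
\end{lemma}

\begin{proof}
Take a rooted tree decomposition of width at most $w$ in which every node has at most two children. Assign each vertex of $L$ to one node whose bag contains it. Process the tree $T$ bottom-up. Mark a node if more than $r$ vertices are assigned to it and to the descendants that can be reached from it without entering a marked node. At most $|L|/r$ nodes are marked, and at most $r$ vertices are assigned to each component of the unmarked part of $T$.

Close the set of marked nodes under lowest common ancestors. The resulting set $M$ has at most $2|L|/r$ nodes, and every component of $T-M$ has at most two neighbors in $M$. The top node of each component is the root or a child of a node of $M$. Hence there are at most $2|M|+1\leq 5|L|/r$ components.

Let $U$ be the union of the bags of $M$. For a component $K$ of $T-M$, let $R_K$ consist of the vertices outside $U$ that occur in bags of $K$. A vertex outside $U$ occurs in exactly one component. So the nonempty sets $R_K$ partition $V(G)\setminus U$, and $|L\cap R_K|\leq r$. A vertex of $N(R_K)$ lies in $U$ and occurs in a bag of $K$. It therefore occurs in the bag of one of the at most two neighbors of $K$ in $M$.
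\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Put $s=2(w+1)$, $\gamma=\gamma(w,t,s)$, $c=6s+5\gamma$ and $r=\lceil 2c/\varepsilon\rceil$. Let $L$ be an $r$-optimal resolving set and let $W$ be a minimum one. If $|L|\leq r$, then $|L\setminus W|\leq r$, and $r$-optimality gives $|L|\leq|W|$. So assume $|L|>r$, and take the partition of Lemma~\ref{lem:regions}.

Fix $i$. We have $R_i\neq V(G)$ because $|L\cap R_i|<|L|$, and so $N(R_i)\neq\emptyset$. By the Replacement Lemma there is a resolving set $L'\supseteq L\setminus R_i$ with
\[
|L'|\leq |L|-|L\cap R_i|+|W\cap R_i|+s+\gamma .
\]
Since $|L\setminus L'|\leq|L\cap R_i|\leq r$, we have $|L'|\geq|L|$. Hence $|L\cap R_i|\leq|W\cap R_i|+s+\gamma$. Summing over $i$ gives
\[
|L|\leq |U|+|W|+m(s+\gamma)\leq |W|+\frac{c}{r}\,|L|\leq|W|+\frac{\varepsilon}{2}\,|L| .
\]
Therefore $|L|\leq|W|/(1-\varepsilon/2)\leq(1+\varepsilon)\md(G)$.
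\end{proof}

\section{\mdim{} on classes containing all books}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard} and deduce the two dichotomies. The idea of the construction comes from~\cite{COS}: each vertex is represented by a ladder, and each edge by two markers at the same depth. We simplify the way the ladders are attached and allow the spine to be split.

Fix $j\in\{2,3,4\}$ and a spine $S=\{a,a^*,b,b^*\}$ with $j$ distinct vertices, as in Section~\ref{sec:defs}. Put $\alpha=1$ if $a\neq a^*$ and $\alpha=0$ otherwise, and define $\beta$ likewise for $b$ and $b^*$. Let $F$ be a graph with $N$ vertices, edges $e_1,\dots,e_M$ with $M\geq1$, and vertex cover number $\tau$.

The graph $G_F$ contains $S$, the edge $aa^*$ if $\alpha=1$, and the edge $bb^*$ if $\beta=1$. For each $v\in V(F)$ it has a \emph{gadget} on new vertices, consisting of the following.
\begin{itemize}
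\item A \emph{ladder}, formed by two paths $p_1\dots p_M$ and $q_1\dots q_M$, the edges $p_iq_i$, and a \emph{marker} $m_i$ adjacent to $p_i$ and $q_i$ for each $i$ with $v\in e_i$. We join $p_1$ to $a$ and $q_1$ to $b$.
\item A vertex $x$ adjacent to $a^*$, a path of length $2+\alpha$ from $x$ to $q_1$, and two leaves adjacent to $x$. We write $A_x$ for the set consisting of $x$, the inner vertices of this path, and the two leaves.
\item A vertex $y$ adjacent to $b^*$, a path of length $2+\beta$ from $y$ to $p_1$, and two leaves adjacent to $y$. The set $A_y$ is defined in the same way.
\end{itemize}
The gadgets are the components of $G_F-S$. The construction is symmetric under exchanging $(a,a^*,\alpha,p_i,x)$ with $(b,b^*,\beta,q_i,y)$.

\begin{lemma}\label{lem:gadget}
In every gadget the following hold.
\begin{itemize}
\item[i)] The pair $(d(a,\cdot),d(b,\cdot))$ equals $(i,i+1)$ at $p_i$, $(i+1,i)$ at $q_i$, and $(i+1,i+1)$ at $m_i$. The $S$-vector of $m_i$ does not depend on the gadget.
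\item[ii)] A leaf at $x$ sees exactly $A_x\cup\{q_1,\dots,q_M\}$, and a leaf at $y$ sees exactly $A_y\cup\{p_1,\dots,p_M\}$.
\item[iii)] The vertex $p_1$ sees all markers of its gadget.
\end{itemize}
\end{lemma}

\begin{proof}
The ladder is attached to the rest of the graph only through the adjacent vertices $p_1$ and $q_1$. So every shortest path between two of its vertices stays inside it, which gives iii). The distances from $p_1$ to $p_i,q_i,m_i$ are $i-1,i,i$, and those from $q_1$ are $i,i-1,i$. For $z$ outside the ladder and $u$ inside it,
\[
d(z,u)=\min\{d(z,p_1)+d(p_1,u),\ d(z,q_1)+d(q_1,u)\}.
\]
The pair $(d(z,p_1),d(z,q_1))$ equals $(1,2)$ for $z=a$ and $(1+\alpha,2+\alpha)$ for $z=a^*$. Together with the symmetric values for $b$ and $b^*$, this gives i).

A shortest path from $x$ to $p_1$ or $q_1$ either starts with the edge $xa^*$ or follows the added path to $q_1$. Hence $d(x,p_1)=d(x,q_1)=2+\alpha$. The added path is the only shortest $x$--$q_1$ path, and some shortest $x$--$p_1$ path passes through $a^*$. By the displayed formula, every shortest $x$--$q_i$ path passes through $q_1$, so $x$ sees $A_x$ and every $q_i$. By the same formula, $x$ has shortest paths through $a^*$ and $p_1$ to every $p_i$ and $m_i$, so it sees none of these. It sees no vertex of $A_y$, because $p_1$ separates $A_y$ from $x$ in $G_F-S$. The leaves at $x$ see the same vertices as $x$. The claim for $y$ is symmetric.
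\end{proof}

\begin{lemma}\label{lem:value}
We have $\md(G_F)\leq 2N+\tau+4$. From any resolving set $W$ of $G_F$ one can compute a vertex cover of $F$ of size at most $|W|-2N$.
\end{lemma}

\begin{proof}
Let $W$ be resolving. Two leaves with a common neighbor are resolved only by themselves, so $W$ contains at least $2N$ leaves. Let $C$ be the set of vertices of $F$ whose gadgets contain a landmark that is not a leaf. Then $|C|\leq|W|-2N$. The two markers of an edge $e_i$ have the same $S$-vector, so by Lemma~\ref{lem:see} some landmark sees one of them. This landmark lies in the gadget of an end of $e_i$, and it is not a leaf by Lemma~\ref{lem:gadget}\,ii). Thus $C$ is a vertex cover.

Conversely, let $C$ be a minimum vertex cover. Let $W$ consist of $S$, one leaf at each vertex $x$ and each vertex $y$, and the vertex $p_1$ of each gadget that belongs to a member of $C$. Then $|W|\leq 2N+\tau+4$. To see that $W$ is resolving, it suffices to consider distinct vertices $u,u'\notin S$ with the same $S$-vector.

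Suppose that they lie in different gadgets. A landmark that sees one of them does not see the other, and so resolves them. If neither is seen, then by Lemma~\ref{lem:gadget} they are markers with the same index $i$, in gadgets of vertices outside $C$. This is impossible, because $C$ covers $e_i$.

Suppose that they lie in the same gadget. By Lemma~\ref{lem:gadget}\,i) they are not both in the ladder, so by symmetry we may assume $u\in A_x$. Let $\ell\in W$ be the chosen leaf at $x$ and let $\ell'$ be the other one. If $\ell$ does not see $u'$, then it resolves the pair. Otherwise both vertices lie in $A_x\cup\{q_1,\dots,q_M\}$. This set consists of $\ell'$ and a shortest path $\ell,x,x_1,\dots,q_1,\dots,q_M$. So its vertices have distinct distances from $\ell$, except for $\ell'$ and $x_1$. Finally, $d(b,x_1)\leq 2+\alpha\leq3$, whereas $d(b,\ell')\geq4$ because $b$ is adjacent neither to $x$ nor to a neighbor of $x$. Hence $\{u,u'\}\neq\{\ell',x_1\}$, and $\ell$ resolves the pair.
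\end{proof}

\begin{lemma}\label{lem:member}
Let $H$ have minimum degree at least three. If $H$ is a minor of $G_F$, then it is a minor of $B_{N+2}^j$. The same holds for topological minors.
\end{lemma}

\begin{proof}
To \emph{reduce} a vertex $v$ of degree at most two, delete it and, if it had two nonadjacent neighbors, join them. This operation preserves $H$ as a minor. Indeed, $\{v\}$ cannot be a branch set, so $v$ is either unused or can be contracted into a neighbor in its branch set.

It also preserves $H$ as a topological minor. Here $v$ is not a branch vertex, and if it lies on a subdivided edge, we replace its two edges by the edge between its neighbors. That edge is not already in use, since every cycle in a subdivision of a simple graph has at least three branch vertices.

In each gadget, reduce the leaves and markers, then $p_M,q_M,\dots,p_2,q_2$ in this order, and then the remaining vertices of $A_x\cup A_y$. We obtain $B_N^j$ together with the edge $aa^*$ if $\alpha=1$ and the edge $bb^*$ if $\beta=1$. This graph is a topological minor of $B_{N+2}^j$, by means of the paths $a\,p_{N+1}\,q_{N+1}\,a^*$ and $b\,q_{N+2}\,p_{N+2}\,b^*$.
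\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By the theorem of Nemhauser and Trotter~\cite{NT}, it suffices to approximate \textsc{Vertex Cover} on graphs $F$ with $\tau\geq N/2$. We may also assume $\tau\geq4\rho/\varepsilon$, since otherwise exhaustive search takes polynomial time. As $B_{N+2}^j\in\cC$, Lemma~\ref{lem:member} shows that $G_F\in\cC$. By Lemma~\ref{lem:value}, a $\rho$-approximate resolving set of $G_F$ gives a vertex cover of size at most
\[
\rho(2N+\tau+4)-2N=\rho\tau+2(\rho-1)N+4\rho\leq(5\rho-4+\varepsilon)\,\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor} and Corollary~\ref{cor:top}]
If a minor-closed class does not contain $B_t$, then none of its graphs has a $B_t$ minor. So Theorem~\ref{thm:minor}\,i) follows from Lemma~\ref{lem:minor} and Theorem~\ref{thm:ptas}. If the class contains all books, then it contains every $B_t^2$, and Theorem~\ref{thm:hard} applies. Dinur and Safra~\cite{DS} proved that \textsc{Vertex Cover} is NP-hard to approximate within $1.36$. Since $5\cdot1.07-4<1.36$, part ii) follows.

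For Corollary~\ref{cor:top}, suppose that none of $B_t^2,B_t^3,B_t^4$ is in $\cC$. Then every graph in $\cC$ is $t$-book-free, and Theorem~\ref{thm:ptas} applies. If there is no such $t$, then some $j$ has $B_t^j\in\cC$ for infinitely many $t$, and hence for all $t$. Theorem~\ref{thm:hard} and~\cite{DS} then exclude a PTAS.
\end{proof}

The constant $1.07$ can be replaced by any constant below $6/5$ if \textsc{Vertex Cover} is hard to approximate within every factor below two. Khot and Regev~\cite{KR} derived this hardness from the Unique Games Conjecture, and a recent preprint~\cite{OAI} announces it as an NP-hardness result.

\section{Conclusions}

We have shown that the non-locality of \mdim{} on graphs of bounded treewidth costs only an additive constant per separator, unless the graph contains a large book. This decides the existence of a PTAS for every minor-closed class whose excluded minors have minimum degree at least three, and for the analogous classes of bounded treewidth defined by topological minors.

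Our results do not classify all minor-closed classes. For a class that contains all books and has an excluded minor with a vertex of degree at most two, the answer may depend on which parts of the pages can be long. Corollary~\ref{cor:top} also does not cover classes of unbounded treewidth. Finally, the exponent of our running time grows with $1/\varepsilon$. It would be interesting to know for which book-free classes the time can be improved to $f(\varepsilon)\,n^{O(1)}$.

\end{document}
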